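# The Approximation Exponent of Euclidean Metric Repair Is Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Euclidean Metric Violation Distance (EMVD) asks for the fewest entries of a table of squared distances on $n$ points that must be changed to make it realizable in $\mathbb R^d$. Fan gave a polynomial-time $O(d+d^2/\log n)$-approximation and asked whether ratio $O(d)$ is possible. We show that the exponent two is optimal. Unless W[1] has randomized fixed-parameter algorithms, no polynomial-time algorithm distinguishes instances that need at most $n^{\varepsilon}$ changes from instances that need at least $n^{2-\varepsilon}$, for any fixed $\varepsilon>0$. This rules out the ratios $d^{2-\varepsilon}$ and $n^{2-\varepsilon}$, even for inputs that are exactly realizable in $\mathbb R^{d+1}$. The proof constructs hard linear codes whose distance guarantee extends to matrix-valued codewords, with rank in place of Hamming weight. A tangent-space argument then shows that a generic point set built from such a code cannot lose a dimension cheaply.

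## 1 Introduction

A few wrong measurements can prevent a table of distances from fitting in a space of the intended dimension. We study how well an efficient algorithm can repair such a table when the dimension is part of the input.

Let $A\in\mathbb Q_{\ge0}^{n\times n}$ be symmetric with zero diagonal. A configuration $p_1,\dots,p_n\in\mathbb R^d$ *violates* the pair $\{i,j\}$ if $\|p_i-p_j\|^2\ne A_{ij}$. Its cost is the number of violated pairs, and $\mathrm{OPT}_d(A)$ is the least cost. We require an approximation algorithm to report the cost of its solution. Randomized algorithms may err with probability $1/3$. Logarithms are natural unless a base is shown.

The analogous problem for general metrics has an $O(\log n)$-approximation [7]. Bentert et al. [5] introduced EMVD and studied its parameterized complexity. Approximation schemes for fixed $d$ were given by Fan [11] and, independently, by Bhore et al. [6].

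For unbounded $d$, Bhore et al. prove NP-hardness of approximation within $\Omega(\log n)$. Fan rules out the factor $2^{(\log n)^{1-\alpha}}$ unless NP has quasipolynomial-time algorithms. Fan also gives a randomized $O(d+d^2/\log n)$-approximation, shows that repeating this algorithm does not improve its ratio, and asks whether another algorithm achieves $O(d)$.

Hair and Sahai [13] recently proved that the minimum distance of a code of length $m$, over any field, is NP-hard to approximate within $m^{1-\varepsilon}$. Combined with the reduction in [11], this gives hardness $d^{1-\varepsilon}$ for EMVD. Those instances are repaired by moving one point, so their optimum is below $n$, and they leave the $O(d)$ question open.

### 1.1 Our results

Either of the following hypotheses suffices for our results.

- **(H1)** $k$-Clique has no randomized fixed-parameter algorithm. This is the randomized form of $\mathsf{FPT}\ne\mathsf{W}[1]$.
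- **(H2)** 3-SAT with $N$ clauses has no randomized algorithm with running time $2^{O(\sqrt N\log N)}$.

**Theorem 1 (Optimal gap).** *Assume (H1) or (H2), and fix $0<\varepsilon<1$. No randomized polynomial-time algorithm distinguishes*
$$\mathrm{OPT}_d(A)\le n^{\varepsilon}\qquad\text{from}\qquad \mathrm{OPT}_d(A)\ge n^{2-\varepsilon}.$$
*This holds even if $d<n$ and $A$ is exactly realizable in $\mathbb R^{d+1}$.*

The lower bound persists when the output may use some extra dimensions.

**Corollary 2 (Inapproximability).** *Assume (H1) or (H2), and fix $0<\varepsilon<1$. EMVD has no randomized polynomial-time approximation with ratio $O(n^{2-\varepsilon})$ or $O(d^{2-\varepsilon})$. For fixed $0\le\sigma<1$, the ratio $O(n^{2-2\sigma-\varepsilon})$ is impossible even if the output may use any number of additional dimensions smaller than $n^\sigma$.*

Thus Fan's question has a negative answer, and the algorithm of [11] is optimal up to a factor $d^{\varepsilon}$. In terms of $n$, the optimal exponent is attained by the trivial algorithm, which tests exact realizability and otherwise returns an arbitrary configuration.

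### 1.2 Technical overview

**From codes to point sets.** Let $G$ generate a real linear code of dimension $r$, and let $M$ be a random positive definite matrix. Our input is the point set with Gram matrix $GMG^\top$, and the target dimension is $r-1$. Two codewords of weight $k$ with disjoint supports allow us to remove a dimension by changing $k^2$ distances. (Lowering the rank by one is also the hard case of low-rank approximation in [2].)

The converse is a statement about matrix rigidity [20], and it is the main difficulty. A repair may create $j$ new directions in order to remove $j+1$ old ones. This imposes only about $j^2/2$ conditions on $M$, while a repair with $\Delta$ changes per point can have about $j\Delta$ parameters. Counting parameters therefore fails when $j<\Delta$.

**Matrix-valued codewords.** Suppose a cheap repair exists for generic $M$. We differentiate it with respect to $M$, in the spirit of Connelly's work on generic global rigidity [8]. From the derivative we extract a codeword whose entries are matrices of low rank that have no common small compression. We therefore need hard codes that exclude such words. Large minimum distance does not exclude them. For example, the rank-one matrices $(x^{k+l})_{k,l}$, indexed by $x$, form a Reed–Solomon codeword.

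**The code.** Each satisfying assignment of a constraint system receives a name, a sum of hashes of its variables. The code has tables indexed by a name and the values of two variables, and its checks equate marginals. Such checks go back to [10], and Hair and Sahai [13] analyze them through projections with few collisions.

We need the analogue of having few collisions for subspaces. A change of inner product [3, 4, 12] spreads out the images of the matrices. We then hash with the transpose of Trevisan's extractor [19], which makes the subspaces sharing a name nearly orthogonal. This step adapts the proof that the extractor is secure against quantum side information [9, 18], together with the duality between extraction and compression [17]. Nearly orthogonal subspaces give nearly commuting measurements of the variables. As in the analysis of entangled games [15], these measurements yield a satisfying assignment.

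Section 2 constructs the code, and Section 3 gives the reduction to EMVD.

## 2 Codes that exclude low-rank words

**Problem formulation.** A *constraint system* $\Psi$ has $t\ge3$ variables over $\Sigma=\mathbb F_2^b$, where $b\ge1$. For each pair $e=\{i,j\}\subseteq[t]$ it has a nonempty set $R_e$ of allowed assignments $\zeta=(\zeta_i,\zeta_j)$. For an integer $s$ to be chosen later, put
$$
\delta=\frac1{50t^2},\quad \eta=\frac{\delta^3}{8t^4},\quad \lambda=\Big(\frac{\eta}{8b}\Big)^2,\quad K=\lambda2^{s-4b-1},\quad q=2\Big\lceil\log_2\frac s\lambda\Big\rceil,\quad Q=2^{q^2}. \tag{1}
$$
We assume $K\ge2$.

Let $H$ be a matrix with column set $V$. Its rows are called *checks*. For $I\subseteq V$, let $H_I$ consist of the checks supported in $I$, restricted to the columns in $I$.

A *matrix word* on $I$ is a family of linear maps $\varphi_x:\mathcal T\to\mathcal U$, $x\in I$, between finite-dimensional complex spaces, such that $\sum_xH_{vx}\varphi_x=0$ for every check $v$ of $H_I$. We call $I$ *robust* if every matrix word on $I$ admits subspaces $\mathcal T_0\subseteq\mathcal T$ and $\mathcal U_0\subseteq\mathcal U$ with
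$$
\varphi_x(\mathcal T_0)\subseteq\mathcal U_0\ \text{ for all }x\in I,\qquad \operatorname{codim}\mathcal T_0+\dim\mathcal U_0\le\frac1K\sum_{x\in I}\operatorname{rank}\varphi_x. \tag{2}
$$
Taking $\mathcal T=\mathcal U=\mathbb C$ shows that, for robust $I$, every nonzero vector in $\ker H_I$ has weight at least $K$.

**Theorem 3 (The code).** *In time polynomial in $2^{s+b}Q^t$ one can construct a $\{0,\pm1\}$-matrix $H$ with no zero row, whose column set satisfies $2^s\le|V|\le t^2Q^t2^{s+2b}$. Each row and column has at most $w=tQ^22^{b+1}$ nonzero entries, and the following hold.*

1. *If $\Psi$ is satisfiable, then $\ker H$ contains $2^s$ nonzero $0/1$ vectors with pairwise disjoint supports, each of weight at most $t^2Q^t$.*
2. *If $\Psi$ is unsatisfiable, there is an inclusion-preserving map $S\mapsto\overline S\supseteq S$ on subsets of $V$ such that, whenever $|S|\le K/(4t^2)$, we have $|\overline S|\le2t^2|S|$ and $V\setminus\overline S$ is robust.*

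### 2.1 Making subspaces nearly orthogonal

We write $\|\cdot\|_1$ for the trace norm and $\|\cdot\|_2$ for the Frobenius norm. Let $(L_x)$ be a finite family of subspaces of a Hermitian space, with orthogonal projections $\Pi_x$. Its *sum map* $S$ sends $(f_x)\in\bigoplus_xL_x$ to $\sum_xf_x$. Its *Gram operator* is $\Gamma=S^*S$, and its *overlap* is $\|\Gamma-\mathrm{Id}\|_1$. The overlap is at least $\dim\ker S$. Also, $\Gamma$ has the same operator norm as $SS^*=\sum_x\Pi_x$.

**Lemma 4 (Scaling).** *Suppose that subspaces $L_x\subseteq\mathbb C^m$ satisfy*
$$\sum_x\dim(L_x\cap U)\le K\dim U\quad\text{for every subspace }U. \tag{3}$$
*Then $\sum_x\Pi_x\preceq2K\,\mathrm{Id}$ for some inner product on $\mathbb C^m$.*

*Proof.* Let the columns of $B_x$ be a basis of $L_x$. On the set $0\prec\Theta\preceq\mathrm{Id}$, consider
$$\Phi(\Theta)=\sum_x\log\det(B_x^*\Theta B_x)-2K\log\det\Theta.$$
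Write $\Theta=O^*\operatorname{diag}(\theta_1,\dots,\theta_m)O$, where $O$ is unitary and $1\ge\theta_1\ge\dots\ge\theta_m>0$. Let $J_x$ index the row basis of $OB_x$ chosen greedily from the top.

Then $|J_x\cap\{k+1,\dots,m\}|=\dim(L_x\cap U_k)$, where $U_k$ is the kernel of the first $k$ rows of $O$. By (3), these numbers sum over $x$ to at most $K(m-k)$. Summation by parts gives
$$\sum_x\sum_{k\in J_x}\log\theta_k\ge K\log\det\Theta.$$
By Cauchy–Binet, $\det(B_x^*\Theta B_x)\ge|\det(OB_x)_{J_x}|^2\prod_{k\in J_x}\theta_k$. With the same sets $J_x$, these minors stay bounded away from zero near $O$. Compactness of the unitary group therefore gives $\Phi(\Theta)\ge-K\log\det\Theta-c$, with $c$ independent of $\Theta$. Hence $\Phi$ attains its minimum.

Use a minimizer $\Theta$ as the inner product. For any vector $f$, the matrix $\Theta-\tau\Theta ff^*\Theta$ is feasible for small $\tau\ge0$. The derivative of $\Phi$ at $\tau=0$ is $2K\|f\|^2-\sum_x\|\Pi_xf\|^2$, and it must be nonnegative. ∎

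**Lemma 5 (Hashing).** *One can compute matrices $P_1,\dots,P_Q\in\mathbb F_2^{s\times b}$, in time polynomial in $Q,s,b$, with the following property. Let $X=\mathbb F_2^s\times\Sigma\times\Sigma$, and let $(L_x)_{x\in X}$ satisfy $\sum_x\Pi_x\preceq2K\,\mathrm{Id}$. Choose $a,a'\in[Q]$ independently and uniformly, and split the family according to the fibers of*
$$(y,z,z')\longmapsto y+P_az+P_{a'}z'.$$
*Then the expected sum of the overlaps of the parts is at most $\eta\sum_x\dim L_x$.*

*Proof.* **Construction.** By [1], there is an explicit map $g:\{0,1\}^q\to\mathbb F_2^s$ such that $|\mathbb E_u\chi(g(u))|\le\lambda$ for every nontrivial character $\chi$.

For functions $\pi,\pi':[q]\to[q]$, let $\operatorname{agr}(\pi,\pi')$ count the arguments on which they agree. For uniform $\pi$ we have $\mathbb E\,2^{\operatorname{agr}(\pi,\pi')}=(1+1/q)^q<3$. Exhaustive search thus finds, one at a time, functions $\pi_1,\dots,\pi_b$ with
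$$\sum_{l'<l}2^{\operatorname{agr}(\pi_l,\pi_{l'})}\le3b\quad\text{for all }l. \tag{4}$$
This is a weak design [16]. Identify $[Q]$ with $\{0,1\}^{q\times q}$. Column $l$ of $P_a$ is $g\big((a_{k,\pi_l(k)})_{k\in[q]}\big)$.

**A hybrid argument.** Let $N=\sum_x\dim L_x$, and let $\Gamma$ be the Gram operator of the whole family. For a character $\chi$ of $X$, let $D_\chi$ multiply the summand $L_x$ by $\chi(x)$, and put $M_\chi=D_\chi\Gamma D_\chi/|X|$. Then
$$0\preceq M_\chi\preceq\frac{2K}{|X|}\mathrm{Id}.$$
The operator $\sum_\chi\chi(v)M_\chi$ consists of the blocks $(x,x')$ of $\Gamma$ with $x+x'=v$. In particular, $\sum_\chi M_\chi=\mathrm{Id}$.

For $l\in[2b]$, let $v_l=(g_l,e_l)\in X$, where $g_l$ is column $l$ of $[P_a\ P_{a'}]$ and $e_l$ is the $l$th unit vector of $\Sigma\times\Sigma$. Let $X_l=\operatorname{span}(v_1,\dots,v_l)$, and let $\Gamma_l$ retain the blocks of $\Gamma$ with $x+x'\in X_l$. The fibers are the cosets of $X_{2b}$, so the sum of the overlaps is $\|\Gamma_{2b}-\Gamma_0\|_1$. Moreover,
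$$\Gamma_l-\Gamma_{l-1}=|X_{l-1}|\sum_{\chi\in X_{l-1}^\perp}\chi(v_l)M_\chi.$$
Conjugation by the unitaries $D_\psi$ shows that the corresponding sums over all $|X_{l-1}|$ cosets of $X_{l-1}^\perp$ have equal trace norm. Thus $\|\Gamma_l-\Gamma_{l-1}\|_1$ is the sum of their trace norms.

Fix all bits of $(a,a')$ except the $q$ bits that define $g_l$. By (4), the possible values of $v_1,\dots,v_{l-1}$ span a fixed subspace $U$ with $|U|\le2^{4b}$. The cosets $c$ of $U^\perp$ refine those of $X_{l-1}^\perp$. Therefore
$$\|\Gamma_l-\Gamma_{l-1}\|_1\le\sum_c\|A_c\|_1,\qquad A_c=\sum_{\chi\in c}\chi(v_l)M_\chi.$$

**One step.** Put $M_c=\sum_{\chi\in c}M_\chi$ and $B_c=M_c+\mathrm{Id}/|U|$. These operators do not depend on the free bits, and $\sum_c\operatorname{tr}B_c=2N$. For $\chi\in c$, let $\widetilde M_\chi=B_c^{-1/4}M_\chi B_c^{-1/4}$. Hölder's inequality gives
$$\|A_c\|_1^2\le\operatorname{tr}B_c\cdot\|B_c^{-1/4}A_cB_c^{-1/4}\|_2^2=\operatorname{tr}B_c\sum_{\chi,\chi'\in c}(\chi\chi')(v_l)\operatorname{tr}(\widetilde M_\chi\widetilde M_{\chi'}).$$
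The traces in the last sum are nonnegative and add up to $\operatorname{tr}(M_c^2B_c^{-1})\le\operatorname{tr}M_c$. Pairs $\chi,\chi'$ that differ on $\mathbb F_2^s$ thus contribute at most $\lambda\operatorname{tr}M_c$ to its expectation.

For each $\chi$ there are at most $2^{2b}$ remaining choices of $\chi'$. Each satisfies $\operatorname{tr}(\widetilde M_\chi\widetilde M_{\chi'})\le(2K|U|/|X|)\operatorname{tr}M_\chi$. By (1), these pairs also contribute at most $\lambda\operatorname{tr}M_c$.

Hence $\mathbb E\|A_c\|_1\le\sqrt{2\lambda}\operatorname{tr}B_c$. Summing over $c$ and $l$ gives $4b\sqrt{2\lambda}\,N\le\eta N$. ∎

### 2.2 The local equations

The *local equations* have one unknown $\varphi_e(\zeta)$ for each pair $e$ and each $\zeta\in R_e$. For all $i\in[t]$, $z\in\Sigma$, and distinct pairs $e,e'$ containing $i$, they require
$$\sum_{\zeta\in R_e:\ \zeta_i=z}\varphi_e(\zeta)=\sum_{\zeta\in R_{e'}:\ \zeta_i=z}\varphi_{e'}(\zeta). \tag{5}$$
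The row space of a map $\mathcal T\to\mathcal U$ is viewed as a subspace of $\mathcal T^*$.

**Lemma 6 (Local soundness).** *Suppose that $\Psi$ is unsatisfiable and that maps $\varphi_e(\zeta):\mathcal T\to\mathcal U$ satisfy (5). Fix any inner products on $\mathcal U$ and $\mathcal T^*$. Let $o_e$ be the overlap of the images of the maps $\varphi_e(\zeta)$, $\zeta\in R_e$, plus the overlap of their row spaces. Then*
$$\sum_eo_e\ge\frac{\delta^3}{t^2}\sum_e\sum_{\zeta\in R_e}\operatorname{rank}\varphi_e(\zeta).$$

*Proof.* Let $\mathcal H_e=\bigoplus_\zeta\operatorname{im}\varphi_e(\zeta)$ and $N=\max_e\dim\mathcal H_e$. If the inequality fails, then $N>0$ and $o_e\le\delta^3N$ for every $e$.

**Operators for the variables.** Let $S_e:\mathcal H_e\to\mathcal U$ be the sum map, with polar decomposition $S_e=U_e\Gamma_e^{1/2}$. Here $U_e$ is a partial isometry with the same kernel and image as $S_e$. Define $T_e:\mathcal T\to\mathcal H_e$ by $T_ev=(\varphi_e(\zeta)v)_\zeta$.

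The rank of $T_e$ is the dimension of the sum of the row spaces. Hence both $\dim\ker S_e$ and $\operatorname{codim}\operatorname{im}T_e$ are at most $\delta^3N$.

For $i\in e$ and a character $\xi$ of $\Sigma$, let $D_{e,i}(\xi)$ multiply the summand $\zeta$ of $\mathcal H_e$ by $\xi(\zeta_i)$. By (5), the map
$$S_eD_{e,i}(\xi)T_e=\sum_\zeta\xi(\zeta_i)\varphi_e(\zeta) \tag{6}$$
does not depend on $e\ni i$. In particular, $\varphi=S_eT_e$ is the same for all $e$. Its image has codimension at most $\delta^3N$ in every $\operatorname{im}S_e$, and $N-2\delta^3N\le\operatorname{rank}\varphi\le N$.

Define contractions on $\mathcal U$ by
$$B_{e,i}(\xi)=U_eD_{e,i}(\xi)U_e^*,\qquad J_{ij}(\xi,\xi')=U_eD_{e,i}(\xi)D_{e,j}(\xi')U_e^*\quad(e=\{i,j\}).$$

**Different pairs nearly agree.** We claim that
$$\|B_{e,i}(\xi)-B_{e',i}(\xi)\|_2\le10\delta\sqrt N. \tag{7}$$
Let $\mathcal G_e$ be spanned by the eigenvectors of $\Gamma_e$ with eigenvalues in $[1-\delta,1+\delta]$. It has codimension at most $\delta^2N$. If both $f=T_ev$ and $D_{e,i}(\xi)f$ lie in $\mathcal G_e$, then $U_e^*S_e=\Gamma_e^{1/2}$ gives
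$$\|B_{e,i}(\xi)\varphi v-S_eD_{e,i}(\xi)T_ev\|\le2\delta\|f\|\le4\delta\|\varphi v\|.$$
Imposing these conditions for both $e$ and $e'$ restricts $v$ to a subspace of codimension at most $4\delta^2N$. By (6), the difference in (7) has norm at most $8\delta$ on the image of this subspace under $\varphi$.

That image has dimension at most $N$, and it has codimension at most $6\delta^2N$ in $\operatorname{im}S_e+\operatorname{im}S_{e'}$. The difference has norm at most $2$ everywhere and vanishes on the orthogonal complement of this sum. Its squared Frobenius norm is therefore at most $(64+24)\delta^2N$, proving (7).

For each $i$, fix some $e\ni i$ and write $B_i=B_{e,i}$. Each $\mathrm{Id}-U_e^*U_e$ is a projection of rank at most $\delta^3N$. Together with (7), this shows that both $B_i(\xi)B_j(\xi')$ and $B_j(\xi')B_i(\xi)$ are within Frobenius distance $21\delta\sqrt N$ of $J_{ij}(\xi,\xi')$.

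**Decoding.** Let $F(\xi_1,\dots,\xi_t)=B_1(\xi_1)\cdots B_t(\xi_t)$. Each factor maps a subspace of $\operatorname{im}\varphi$ of codimension at most $2\delta^3N$ isometrically into $\operatorname{im}\varphi$. Hence, for all arguments,
$$\|F\|_2^2\ge N-2(t+1)\delta^3N\ge N/2.$$

For $i<j$, obtain $F_{ij}$ by moving $B_j$ next to $B_i$ and replacing their product by $J_{ij}$. Then $\|F-F_{ij}\|_2\le42t\delta\sqrt N$. The Fourier coefficients of these functions are indexed by $z\in\Sigma^t$, and those of $F_{ij}$ vanish unless $(z_i,z_j)\in R_{\{i,j\}}$. Every $z$ violates some constraint, so Parseval's identity gives
$$\frac N2\le\mathbb E\|F\|_2^2\le\sum_{i<j}\mathbb E\|F-F_{ij}\|_2^2\le\frac{t^2}2(42t\delta)^2N<\frac N2,$$
a contradiction. ∎

### 2.3 Construction of the code

*Proof of Theorem 3.* **Construction.** A *table* is a pair $e=\{i,j\}$ together with a tuple $(a_k)_{k\notin e}$ of elements of $[Q]$. Each table has a coordinate $(y,\zeta)$ for every $y\in\mathbb F_2^s$ and $\zeta\in R_e$. Let $V$ be the set of all these coordinates.

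A *site* is an element of $[Q]^t\times\mathbb F_2^s$. The coordinate $(y,\zeta)$ of the table above is incident to the $Q^2$ sites
$$\big(a,\ y+P_{a_i}\zeta_i+P_{a_j}\zeta_j\big),$$
where $a$ ranges over the completions of $(a_k)_{k\notin e}$. Every site is incident to exactly one coordinate for each $e$ and $\zeta\in R_e$.

The checks are the equations (5) on these coordinates, at every site, with trivial equations omitted. A check has at most $2^{b+1}$ nonzero entries, and a coordinate occurs in at most $2tQ^2$ checks.

**Satisfiable systems.** Let $z$ satisfy $\Psi$, and fix $y_0\in\mathbb F_2^s$. In each table, put a one at $\big(y_0+\sum_{k\notin e}P_{a_k}z_k,\ z|_e\big)$ and zeros elsewhere. A site $(a,y)$ sees the indicator of the restrictions of $z$ if $y=y_0+\sum_kP_{a_k}z_k$, and sees zero otherwise. Both views satisfy (5). Different choices of $y_0$ give disjoint supports.

**The closure.** Now let $\Psi$ be unsatisfiable. A set $S\subseteq V$ *touches* the sites incident to its elements. We first show that $S$ touches at least $Q^2|S|/t^2$ sites if $|S|\le K$.

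Choose $e$ such that the part $S_e$ of $S$ lying in tables of type $e$ has size at least $2|S|/t^2$. Apply Lemma 5 to each such table, in the ambient space $\mathbb C$, with $L_x=\mathbb C$ on $S_e$ and $L_x=0$ elsewhere. A site incident to $m\ge1$ elements of $S_e$ has overlap at least $m-1$. So at least $(1-\eta)Q^2|S_e|$ sites are touched, as required.

Call a set *closed* if every coordinate outside it is incident to at least $Q^2/(2t^2)$ untouched sites. Obtain $\overline S$ from $S$ by adding, one at a time, coordinates that violate this condition. The result is the least closed superset of $S$, so the map preserves inclusion.

An intermediate set $S'$ touches at most $Q^2(|S|+|S'|/(2t^2))$ sites. As long as $|S'|\le K$, the preceding lower bound gives $|S'|\le2t^2|S|$. If $|S|\le K/(4t^2)$, this is at most $K/2$, so the bound holds throughout the process.

**Robustness.** Let $I=V\setminus\overline S$, and let $(\varphi_x)$ be a matrix word on $I$, extended by zero to $V$. If its images violate (3) for some $U$, replace $\mathcal U$ by $\mathcal U/U$. If its row spaces violate (3), replace $\mathcal T$ by the annihilator of $U$. Either step preserves the checks and lowers the total rank by more than $K\dim U$. Repeat until both families satisfy (3). To prove (2), it suffices to show that the remaining total rank $N$ is zero.

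Choose inner products by Lemma 4. Applying Lemma 5 to every table shows that the quantities $o_e$, summed over all pairs and all sites, total at most $2\eta Q^2N$.

Lemma 6 applies at every site untouched by $\overline S$, since all checks of such a site belong to $H_I$. Every coordinate in $I$ is incident to at least $Q^2/(2t^2)$ such sites. The same total is therefore at least
$$\frac{\delta^3}{t^2}\cdot\frac{Q^2}{2t^2}\,N=4\eta Q^2N.$$
Thus $N=0$. ∎

## 3 Hardness of Euclidean repair

**Theorem 7 (The reduction).** *Fix $0<\varepsilon<1$. There is a randomized algorithm that, given $\Psi$, runs in time $2^{O_\varepsilon(b+t\log^2(bt))}$. It either correctly declares $\Psi$ unsatisfiable, or outputs an integer $r\le n$ and the integral squared distance matrix $A$ of $n\ge2^{b+t}$ points in $\mathbb R^r$, with the following properties.*

1. *If $\Psi$ is satisfiable, then $\mathrm{OPT}_{r-m}(A)\le m^2n^\varepsilon$ for every integer $1\le m\le n^{1-\varepsilon}$.*
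2. *If $\Psi$ is unsatisfiable, then $\mathrm{OPT}_{r-1}(A)\ge n^{2-\varepsilon}$ with probability at least $1-2^{-n}$.*

### 3.1 The construction

**Parameters.** Put $\mu=b+tq^2$, with $q$ as in (1). Let $s$ be the least positive integer with $s\ge c_0\mu/\varepsilon$, where $c_0$ is a large absolute constant. Since $q=O(\log(sbt))$, we have $s=O_\varepsilon(b+t\log^2(bt))$.

Take $H$ from Theorem 3, and set
$$n=2|V|,\qquad \Delta=\left\lfloor\frac{K^2}{10^6\,t^2w^2\,n\log n}\right\rfloor. \tag{8}$$
The quantities $w$, $t^2Q^t$, $1/\lambda$ and $\log n$ are $2^{O(\mu)}$, and $K\le2^s\le n\le2^{s+O(\mu)}$. Hence $K,\Delta\ge2^{s-O(\mu)}$. For large enough $c_0$ we obtain $K\ge2$, $\Delta\ge1$, $w\le|V|$, and
$$n^{1-\varepsilon}\le2^s-1,\qquad (t^2Q^t)^2\le n^\varepsilon,\qquad \frac{\Delta K}{24t^2}\ge n^{2-\varepsilon}. \tag{9}$$

**The points.** Let $r=\dim\ker H$. If $r<2^s$, declare $\Psi$ unsatisfiable. Otherwise compute an integer matrix $G$ whose $r$ columns form a basis of $\ker H$.

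Put $\Lambda=2^{4n^2}$. Draw a symmetric $r\times r$ matrix with independent uniform entries from $[\Lambda]$ on and above the diagonal. Add $r\Lambda\,\mathrm{Id}$ to obtain a positive definite matrix $M$.

The instance consists of $|V|$ points with Gram matrix $GMG^\top$, indexed by $V$, together with $|V|$ copies of the origin. The matrix $A$ lists their squared distances, which are integers of polynomial bit length.

**Satisfiable systems.** Take $m+1$ codewords $u_k=G\alpha_k$ from Theorem 3. Let $C$ have columns $\alpha_k$, and put $B=(C^\top M^{-1}C)^{-1}$. The matrix $M-CBC^\top$ is positive semidefinite of rank $r-m-1$. With $\theta_k=\sqrt{B_{kk}}$, the matrix
$$M'=M-CBC^\top+C\theta\theta^\top C^\top$$
is therefore positive semidefinite of rank at most $r-m$, and
$$GMG^\top-GM'G^\top=\sum_{k\ne l}(B_{kl}-\theta_k\theta_l)u_ku_l^\top.$$
The supports of the $u_k$ are disjoint, so the right side has zero diagonal. Points with Gram matrix $GM'G^\top$, together with the copies of the origin, violate at most $\binom{m+1}2(t^2Q^t)^2\le m^2n^\varepsilon$ pairs. This proves part 1.

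### 3.2 A normal form for cheap repairs

From now on $\Psi$ is unsatisfiable. For $I\subseteq V$, let $G_I$ consist of the rows of $G$ indexed by $I$. Note that $H_IG_I=0$. Theorem 3 with $S=\varnothing$ shows that $\ker H$ has minimum distance at least $K$. Thus $G_I$ has rank $r$ whenever $|V\setminus I|<K$.

Given a symmetric set $\Omega\subseteq I\times I$, call two checks *adjacent* if $\Omega$ meets the product of their supports. A check may be adjacent to itself. A *pattern* is a triple $(I,\Omega,h)$ such that:

- $I$ is robust and $|V\setminus I|<K$;
- $\Omega\subseteq I\times I$ is symmetric and has at most $\Delta$ elements in each row;
- $h$ consists of $j\le r-1$ rows of $H_I$, with at most $j+j^2/50$ unordered adjacent pairs among them.

A *solution* of the pattern for $M$ is a complex symmetric matrix $E$, supported on $\Omega$, such that $Z=hEh^\top$ is invertible and, with $W=Eh^\top$ and $F=E-WZ^{-1}W^\top$,
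$$H_IF=0,\qquad \operatorname{rank}(G_IMG_I^\top-F)\le r-1-j. \tag{10}$$
When $j=0$, we take $F=E$.

**Lemma 8 (Normal form).** *If $\mathrm{OPT}_{r-1}(A)\le\Delta K/(24t^2)$, then some pattern has a solution for $M$.*

*Proof.* Take an optimal configuration $(p_x)$, of cost $k$. Some copy of the origin lies in at most $k/|V|$ violated pairs with $V$. Translate this copy to $0$.

Let $S$ consist of the indices in $V$ that form a violated pair with this copy or lie in more than $\Delta$ violated pairs. Then $|S|\le3k/\Delta\le K/(8t^2)$. Outside $S$, the Gram matrix of $(p_x)$ differs from $GMG^\top$ in at most $\Delta$ entries per row.

**Choosing $I$.** The *residual* of a check $v$ is $\sum_xH_{vx}p_x\in\mathbb R^{r-1}$. Put $I=V\setminus\overline S$, and let $j$ be the dimension spanned by the residuals of the checks of $H_I$.

Suppose that removing at most $100w^2\Delta$ of these checks reduces this dimension below $0.99j$. Then add one coordinate from the support of each to $S$, and recompute $I$ and $j$. The set $I$ only shrinks, so this happens at most $1+100\log n$ times. By (8), we still have $|S|\le K/(4t^2)$ at the end. The final set $I$ is robust, and $|V\setminus I|\le K/2$.

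**Choosing $h$.** Let $P$ have rows $p_x^\top$ for $x\in I$. Put $E=G_IMG_I^\top-PP^\top$, and let $\Omega$ be its support. Each check is adjacent to at most $w^2\Delta$ checks.

We select checks with independent residuals, one at a time. At any stage, at most $100w^2\Delta$ checks are adjacent to more than $j/100$ selected checks. By the stopping rule, the residuals of the other checks span at least $0.99j$ dimensions. So we can select $\lceil0.99j\rceil$ checks, each adjacent to at most $j/100$ of its predecessors.

Complete them arbitrarily to a set $h$ of $j$ checks with independent residuals. There are at most $j+j^2/100+j^2/100$ adjacent pairs, so $(I,\Omega,h)$ is a pattern.

**The solution.** Since $hG_I=0$, we have $W=-P(hP)^\top$, and $Z=-(hP)(hP)^\top$ is invertible. Let $\Pi$ be the orthogonal projection onto the span of the residuals. Then $WZ^{-1}W^\top=-P\Pi P^\top$, and hence
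$$G_IMG_I^\top-F=P(\mathrm{Id}-\Pi)P^\top.$$
This matrix has rank at most $r-1-j$ and is annihilated by $H_I$. Both conditions in (10) follow. ∎

### 3.3 Generic instances have no cheap repair

**Lemma 9 (No generic solution).** *For each pattern, the set of complex symmetric matrices $M$ for which it has a solution is not Zariski dense.*

*Proof.* Suppose that this set is dense. For $x\in I$, let $\omega_x$ count the entries in row $x$ of $W=Eh^\top$ that can be nonzero for $E$ supported on $\Omega$. Each column of $W$ has at most $w\Delta$ such entries, so
$$\sum_x\omega_x\le jw\Delta. \tag{11}$$

If $j<100$, every column of $F$ has weight at most $\Delta+jw\Delta<K$ and lies in $\ker H_I$. Then $F=0$, and (10) forces $M$ to be singular. This contradicts density, so $j\ge100$.

**The tangent space.** The pairs $(M,E)$ with $E$ a solution for $M$ form a locally closed algebraic set. Some irreducible component of it projects dominantly to the space of symmetric matrices.

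By generic smoothness in characteristic zero, this component has a smooth point with two properties. The differential of the projection is surjective there, and $B=G_IMG_I^\top-F$ has locally constant rank. Let $\mathcal T$ be the tangent space at this point. Dots denote derivatives, viewed as linear functions on $\mathcal T$. Note that $H_I\dot F=0$.

We have $\operatorname{rank}B\le r-1-j$ and $\operatorname{rank}G_I=r$. Hence there is an $|I|\times j$ matrix $Y$ with $BY=0$ and $\operatorname{rank}(G_I^\top Y)=j$. Constancy of the rank gives $Y^\top\dot BY=0$, so
$$Y^\top\dot FY=(G_I^\top Y)^\top\dot M\,(G_I^\top Y). \tag{12}$$
As the tangent vector varies, (12) ranges over all symmetric $j\times j$ matrices. This space has dimension at least $j^2/2$.

Let $\psi_x:\mathcal T\to\mathbb C^j$ give row $x$ of $\dot FY$. The maps $\psi_x$ form a matrix word on $I$. For $J\subseteq I$, let $R(J)$ be the codimension of $\bigcap_{x\in J}\ker\psi_x$. We find a set $J$ for which $R(J)$ is large, and then prove an incompatible upper bound.

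**A lower bound on $R(J)$.** Start with $J=\varnothing$. Suppose that $R(J)<j^2/4$, and put $\mathcal T'=\bigcap_{x\in J}\ker\psi_x$. Apply (2) to the restrictions $\psi_x|_{\mathcal T'}$. This gives $\mathcal T_0\subseteq\mathcal T'$ and $\mathcal U_0\subseteq\mathbb C^j$. Let $c$ be the codimension of $\mathcal T_0$ in $\mathcal T'$ plus $\dim\mathcal U_0$.

On $\mathcal T_0$, all rows of $\dot FY$ lie in $\mathcal U_0$, and so do the $j$ rows of $Y^\top\dot FY$. By (12), $j^2/2\le R(J)+jc$. Thus $c\ge j/4$, and (2) gives
$$\sum_{x\in I}\operatorname{rank}\big(\psi_x|_{\mathcal T'}\big)\ge\frac{Kj}4.$$
By (8) and (11), $4\sum_x\omega_x\le Kj/8$. So some $x$ satisfies
$$\operatorname{rank}\big(\psi_x|_{\mathcal T'}\big)\ge4\omega_x+\frac{Kj}{8n}.$$
Adding $x$ to $J$ increases $R(J)$ by this rank. We repeat until $R=R(J)$ reaches $j^2/4$. At that point
$$j^2\le4R,\qquad \sum_{x\in J}\omega_x\le\frac R4,\qquad j|J|\le\frac{8nR}K. \tag{13}$$

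**An upper bound on $R(J)$.** Write $W_x$ for row $x$ of $W$. Let $\mathcal T_1\subseteq\mathcal T$ be defined by $\dot Z=0$ and $\dot W_x=0$ for all $x\in J$. The symmetric matrix $\dot Z$ is supported on adjacent pairs of checks. Using $j\ge100$ and (13), we get
$$\operatorname{codim}\mathcal T_1\le j+\frac{j^2}{50}+\sum_{x\in J}\omega_x\le\frac R2.$$
On $\mathcal T_1$, differentiating the definition of $F$ gives
$$\dot F_{xx'}=\dot E_{xx'}-\dot W_xZ^{-1}W_{x'}^\top\qquad(x\in I,\ x'\in J). \tag{14}$$

Let $\varphi_x:\mathcal T_1\to\mathbb C^J$ give row $x$ of the submatrix $\dot F_{I,J}$. These maps also form a matrix word on $I$. By (14),
$$\operatorname{rank}\varphi_x\le|\{x'\in J:(x,x')\in\Omega\}|+\omega_x.$$
Their total rank is therefore at most $(|J|+jw)\Delta$. Apply (2) again. We obtain $\mathcal T_0\subseteq\mathcal T_1$ and $\mathcal U_0\subseteq\mathbb C^J$, for which the codimension of $\mathcal T_0$ in $\mathcal T_1$ plus $\dim\mathcal U_0$ is at most $(|J|+jw)\Delta/K$.

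On $\mathcal T_0$, the $j$ rows of $Y^\top\dot F_{I,J}$ lie in $\mathcal U_0$. Since $\dot F$ is symmetric, the columns of this matrix are exactly the values of $\psi_x$ for $x\in J$. Consequently,
$$R\le\frac R2+\frac{j(|J|+jw)\Delta}K\le\frac R2+\Big(\frac{8n\Delta}{K^2}+\frac{4w\Delta}K\Big)R<R,$$
by (13) and (8). This is a contradiction. ∎

### 3.4 Proof of the hardness results

*Proof of Theorem 7.* It remains to prove part 2. We use the following consequence of Bézout's inequality [14]. Suppose that a complex algebraic set is defined by $m$ equations of degree at most $3$, and that its projection to a coordinate subspace is not Zariski dense. Then the projection lies in the zero set of a nonzero polynomial of degree at most $3^m$.

Fix a pattern. Introduce variables for $Z^{-1}$ and for two factors witnessing the rank bound in (10), and replace $H_I$ by a basis of its rows. The solutions are then described by at most $3|V|^2\le n^2$ equations of degree at most $3$. By Lemma 9, all matrices $M$ admitting a solution are zeros of one nonzero polynomial of degree at most $3^{n^2}$.

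There are at most $w|V|\le|V|^2$ checks, so there are at most $2^{|V|+2|V|^2}\le2^{n^2}$ patterns. They do not depend on $M$. The product of their polynomials has degree at most $6^{n^2}$. By the Schwartz–Zippel lemma, it vanishes at our random $M$ with probability at most $6^{n^2}/\Lambda\le2^{-n}$.

If it does not vanish, Lemma 8 and (9) give $\mathrm{OPT}_{r-1}(A)>\Delta K/(24t^2)\ge n^{2-\varepsilon}$. ∎

*Proof of Theorem 1 and Corollary 2.* Both source problems reduce to constraint systems. If a relation below is empty, the source instance is rejected at once.

For $k$-Clique in a graph with $\nu$ vertices, take $t=k$ and $b=\lceil\log_2\nu\rceil$. Every relation consists of the ordered pairs of adjacent vertices. Since $t\log^2(bt)=O(t^2+b)$, the reduction of Theorem 7 takes time $2^{O_\varepsilon(k^2)}\nu^{O_\varepsilon(1)}$.

For 3-SAT, divide the $N$ clauses into $t=\Theta(\sqrt N/\log N)$ groups of size $O(\sqrt N\log N)$. A value for a group assigns the Boolean variables occurring in it, so $b=O(\sqrt N\log N)$. A pair of values is allowed if each satisfies its group and they agree on shared variables. The reduction takes time $2^{O_\varepsilon(\sqrt N\log N)}$.

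In both cases, take $m=1$ and $d=r-1$ in Theorem 7. An algorithm for the gap problem of Theorem 1, repeated a constant number of times, would refute both (H1) and (H2).

For the corollary, apply Theorem 7 with some $\varepsilon'<\min\{\varepsilon/2,1-\sigma\}$. Put $m=\lceil n^\sigma\rceil$ and $d=r-m$. We may assume that $n$ is large, since systems of bounded size can be solved directly. An output using fewer than $n^\sigma$ additional dimensions lies in $\mathbb R^{r-1}$.

If $\Psi$ is satisfiable, ratio $O(n^{2-2\sigma-\varepsilon})$ yields cost $O(n^{2-\varepsilon+\varepsilon'})<n^{2-\varepsilon'}$. If it is unsatisfiable, then with high probability every output costs at least $n^{2-\varepsilon'}$. The case $\sigma=0$ excludes ratio $O(n^{2-\varepsilon})$, and $d\le n$ excludes ratio $O(d^{2-\varepsilon})$. ∎

## Conclusion

Under either hypothesis, the best polynomial-time approximation ratio for EMVD has exponent two, in both the dimension and the number of points. We do not obtain NP-hardness, because the code has size exponential in the number of variables of the constraint system. The proof also relies on the dimension bound. It remains open whether the same gap holds under $\mathsf P\ne\mathsf{NP}$, and whether it holds when the output dimension is unrestricted.

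## AI statement

This paper, including its proofs, was written by an AI system (Claude).
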